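# All optimal eigenvalues of a graph from its resistance metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Schmidt and Stollmann proved that the infimum of the spectral gap of a weighted graph over all probability measures equals 4 divided by the resistance diameter. We extend this theorem to the whole spectrum. Up to universal constants, the infimum of the $k$-th eigenvalue is the sum of the reciprocals of the first $k$ packing diameters of the resistance metric. For $k=1$ our upper and lower bounds coincide and give their formula. We also show that measures with $k+1$ atoms are optimal up to a factor less than 4, and we prove an asymptotic law with exact constant. The results hold for all connected weighted graphs, compact metric graphs and resistance forms.

## 1. Introduction

Let $(X,b)$ be a countable connected weighted graph, with no local finiteness or summability assumption. Put
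$$\mathcal E(f)=\tfrac12\sum_{x,y}b(x,y)(f(x)-f(y))^2,\qquad \mathcal D=\{f:\mathcal E(f)<\infty\},$$
$$r(x,y)=\sup\{|f(x)-f(y)|^2: f\in\mathcal D,\ \mathcal E(f)\le 1\}.$$
We identify points at distance zero, so that the resistance $r$ is a metric.

For a probability measure $m$ of full support, let $0=\lambda_0(m)\le\lambda_1(m)\le\cdots$ be the min–max values of the Neumann Laplacian on $\ell^2(X,m)$. They are its eigenvalues when $r$ is bounded. The *$k$-th optimal eigenvalue* is
$$\Lambda_k=\inf_m\lambda_k(m).$$
The *packing diameters* of $(X,r)$ are
$$D_j=\sup_{x_0,\dots,x_j\in X}\ \min_{p\ne q}r(x_p,x_q),\qquad j\ge1.$$
Thus $\operatorname{diam}_r(X)=D_1\ge D_2\ge\cdots$. Throughout, $1\le k<|X|$ and $1/\infty=0$.

### Previous results

The main theorem of Lenz, Schmidt and Stollmann [LSS, Theorem 3.6] is
$$\Lambda_1=4/D_1. \tag{1}$$
Naderi and Nicolussi [NN] proved (1) for compact metric graphs. Nicolussi and Puđa [NP] proved related bounds for the first Dirichlet-to-Neumann eigenvalue. For $k\ge2$, the best results I know are the following.

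* For compact metric graphs of total length $L$, [NN] proves $\Lambda_k/k^2\to4/L$. It also computes $\Lambda_k$ for an interval, a problem going back to Krein, and notes that the higher optimal eigenvalues are difficult to find even in simple cases.
* Let $B$ be a finite nonempty set of vertices of finite weighted degree, and let $c(B)=\sup\{\|f\|_\infty^2:f|_B=0,\ \mathcal E(f)\le1\}$. Then [LSS, Theorem 6.2] gives $m(X\setminus B)\,\lambda_{|B|+1}(m)\ge\max\{4/D_1,\,1/c(B)\}$.
* Trace and spectral embedding arguments give lower bounds of order $k/D_1$; see Lyons and Oveis Gharan [LO].

The last two methods can be combined by imposing zero values on $B$ and then bounding the trace of the Green operator. This gives
$$\Lambda_k\ge\sup_{1\le|B|\le k}\frac{k+1-|B|}{c(B)}. \tag{2}$$
Even (2) can miss $\Lambda_k$ by an unbounded factor (Example 3 in Section 8). To my knowledge, no characterization of $\Lambda_k$ up to constants independent of $k$ and of the graph was known.

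### New results

**Theorem 1.** For every connected weighted graph and every $k$,
$$\boxed{\ \frac4{D_1}+\frac12\sum_{j=2}^k\frac1{D_j}\ \le\ \Lambda_k\ \le\ \frac4{D_1}+24\sum_{j=2}^k\frac1{D_j}.\ }$$

The case $k=1$ is (1). I do not claim that $1/2$ and $24$ are optimal. Section 8 shows that the best constants lie in $[1/2,2]$ and $[8,24]$, respectively.

The main step is a comparison with networks on exactly $k+1$ points. For a finite set $S\subset X$ and $x\in S$, let
$$d_S(x)=\inf\{\mathcal E(f):f(x)=1,\ f|_{S\setminus\{x\}}=0\}$$
be the effective conductance from $x$ to the rest of $S$. Put
$$T(S)=\sum_{x\in S}d_S(x),\qquad T_k=\inf_{|S|=k+1}T(S).$$

**Theorem 2.** We have
$$\frac{k+1}{2k}\,T_k\le\Lambda_k\le2T_k.$$
Moreover, if $|S|=k+1$, the probability measure $m_S=d_S/T(S)$ on $S$ satisfies $\lambda_k(m_S)\le2T(S)$. Hence restricting to measures with $k+1$ atoms increases the infimum by a factor at most $4k/(k+1)$.

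Eigenvalues for measures without full support are defined in Section 2. In higher-order Cheeger inequalities for a fixed measure, a loss growing with $k$ is unavoidable [LOT, Li]. Theorem 2 has no such loss and no shift of index.

We also prove bounds involving a single packing diameter, with the exact leading constant.

**Theorem 3.** For $1\le j\le k\le n<|X|$,
$$\text{(a)}\quad\Lambda_k\ge\frac{2(k+1)}{D_1},\qquad\qquad\text{(b)}\quad\Lambda_k\ge\frac{2(k+1)}{D_j}\Big(1-\Big(\frac j{k+1}\Big)^{1/3}\Big)^2,$$
$$\text{(c)}\quad\Lambda_k\le\frac{2(k+1)}{D_n}\cdot\frac{n+k}{n+1}.$$

Write $\Sigma_k=\sum_{j=1}^k1/D_j$. For infinite $X$, write $D_\infty=\lim_jD_j$.

**Corollary 4.** Let $X$ be infinite and $D_1<\infty$.

1. If $D_{2k}/D_k\to1$, then $\Lambda_k\sim2k/D_k$.
2. In all cases, $\lim_k\Lambda_k/k=2/D_\infty$. The limit is infinite exactly when $(X,r)$ is totally bounded.
3. For $\alpha\ge0$, we have $\Lambda_k\asymp k^{1+\alpha}$ if and only if $D_k\asymp k^{-\alpha}$.
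4. Let $a_k>0$. Then $\inf_k\lambda_k(m)/a_k>0$ holds for every $m$ if and only if $\inf_k\Sigma_k/a_k>0$.

Section 7 gives the analogue of Theorem 1 for the two Dirichlet problems studied in [LSS].

## 2. General setting and finite reductions

We use only the following properties.

* **(F1)** $\mathcal D$ is a vector space of real functions on a set $X$, containing the constants. The form $\mathcal E$ is a nonnegative quadratic form on $\mathcal D$ with $\mathcal E(1)=0$.
* **(F2)** $r(x,y)<\infty$ for all $x,y$. Thus $|f(x)-f(y)|^2\le r(x,y)\mathcal E(f)$.
* **(F3)** If $f\in\mathcal D$, then $\bar f=\min\{1,\max\{0,f\}\}$ lies in $\mathcal D$, and $\mathcal E(\bar f)\le\mathcal E(f)$.

These hold for connected weighted graphs, compact connected metric graphs and resistance forms. All results are proved in this generality. As before, we identify points at distance zero, so $\mathcal D$ separates points.

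Fix a σ-algebra for which the functions in $\mathcal D$ are measurable. For any probability measure $m$, define $\lambda_k(m)$ as the infimum of those $\lambda>0$ for which some $(k+1)$-dimensional space $W\subset\mathcal D$ of square-integrable functions satisfies
$$\mathcal E(f)\le\lambda\int f^2\,dm\qquad(f\in W). \tag{3}$$
Let $\Lambda_k$ be the infimum of $\lambda_k(m)$ over all probability measures.

**Lemma 5.** If $\lambda>\Lambda_k$, there are a finitely supported probability measure $m$ and functions $\varphi_1,\dots,\varphi_k\in\mathcal D$ such that $1,\varphi_1,\dots,\varphi_k$ are orthonormal in $L^2(m)$ and their span satisfies (3).

*Proof.* Choose $m'$ and $W'$ satisfying (3) with some $\lambda'<\lambda$. If $f\in W'$ has $\int f^2dm'=0$, then $\mathcal E(f)=0$. By (F2), $f$ is constant, hence zero. So the Gram matrix $\int FF^{\mathsf T}dm'$ of a basis $F=(f_0,\dots,f_k)$ of $W'$ is positive definite.

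This matrix lies in the closed convex hull of the matrices $F(x)F(x)^{\mathsf T}$. Hence some finitely supported probability measure $m$ satisfies $\lambda'\int f^2dm'\le\lambda\int f^2dm$ on $W'$.

Choose $k$ functions in $W'$ that have $m$-mean zero and are orthonormal in $L^2(m)$. Adding a constant to a mean-zero function preserves its energy and does not decrease its norm. This gives (3) on the required span. ∎

On a countable graph, choose a probability measure $m_0$ of full support for which the $\varphi_i$ are square integrable. Then $\lambda_k((1-\varepsilon)m+\varepsilon m_0)\le\lambda/(1-\varepsilon)$. So the present definition of $\Lambda_k$ agrees with the one in the introduction.

### Traces on finite sets

We recall the standard network reduction. Let $S\subset X$ be finite with $|S|\ge2$. Some $f\in\mathcal D$ is injective on $S$. Truncating affine functions of $f$ gives the indicators of its superlevel sets in $S$, so $\mathcal D|_S=\mathbb R^S$. The quotient form
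$$\mathcal E_S(u)=\inf\{\mathcal E(f):f|_S=u\}$$
is a quadratic form on $\mathbb R^S$. It vanishes exactly on the constants and inherits (F3).

For $x\ne y$, apply (F3) to $\mathbf 1_x-\varepsilon\mathbf 1_y$ and let $\varepsilon\downarrow0$. This shows that $b_S(x,y):=-\mathcal E_S(\mathbf 1_x,\mathbf 1_y)\ge0$. With $b_S(x,x)=0$, we obtain
$$\mathcal E_S(u)=\tfrac12\sum_{x,y\in S}b_S(x,y)(u(x)-u(y))^2,\qquad d_S(x)=\sum_{y\in S}b_S(x,y)>0. \tag{4}$$
Thus $(S,b_S)$ is a connected finite network whose effective resistance is the restriction of $r$. In particular, $r$ is a metric.

For $A\subset S$, the form $\mathcal E_A$ is obtained from $\mathcal E_S$ by the same minimization. Minimizing over the value at one point $x$ gives $d_{S\setminus\{x\}}(y)=d_S(y)-b_S(x,y)^2/d_S(x)$. Therefore
$$T(S)-T(S\setminus\{x\})=d_S(x)+\sum_{y\in S}\frac{b_S(x,y)^2}{d_S(x)}. \tag{5}$$

Choose a spanning tree $\tau$ of $S$ with probability proportional to $\prod_{e\in\tau}b_S(e)$. Kirchhoff's theorem [LP, Chapter 4] states that $\mathbb P(\{x,y\}\in\tau)=b_S(x,y)r(x,y)$. Consequently
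$$T(S)=2\,\mathbb E\sum_{\{x,y\}\in\tau}\frac1{r(x,y)}. \tag{6}$$

**Lemma 6.** Let $A\subset S$ with $|A|=k+1$. For $x\in A$ put $v(x)=d_S(x)+\sum_{y\in A}b_S(x,y)$, and let $V=\sum_{x\in A}v(x)$. Then $\lambda_k(v/V)\le V$.

*Proof.* Extending $u\in\mathbb R^A$ by zero to $S$ gives
$$\mathcal E_A(u)\le\sum_{x\in A}d_S(x)u(x)^2-\sum_{x,y\in A}b_S(x,y)u(x)u(y)\le\sum_{x\in A}v(x)u(x)^2.$$
For $x\in A$, choose $h_x\in\mathcal D$ with $h_x|_A=\mathbf 1_x$ and $\mathcal E(h_x)\le\mathcal E_A(\mathbf 1_x)+\varepsilon$. The quadratic form
$$u\mapsto\mathcal E\Big(\sum_xu(x)h_x\Big)-\mathcal E_A(u)$$
is nonnegative and has trace at most $(k+1)\varepsilon$. It is therefore bounded by $(k+1)\varepsilon\sum_xu(x)^2$. Use the span of the $h_x$ in (3), and let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 2

Lemma 6 with $A=S$ gives $\lambda_k(m_S)\le2T(S)$, and hence the upper bound.

For the lower bound we must extract $k+1$ points from a space of low energy. We first replace the measure by one for which the spectral embedding lies on a sphere. The next lemma is the classical Kiefer–Wolfowitz argument [KW], a form of John's ellipsoid theorem.

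**Lemma 7.** Let $W$ be an $N$-dimensional space of functions on a finite set $Y$. There is a measure $\nu$ on $Y$ of total mass $N$, inducing an inner product on $W$, with the following property. Every $\nu$-orthonormal basis $F$ of $W$, viewed as a map $Y\to\mathbb R^N$, satisfies
$$|F|\le1\text{ on }Y,\qquad |F|=1\text{ on }\operatorname{supp}\nu.$$

*Proof.* Among measures of mass $N$, choose $\nu$ maximizing the Gram determinant of a basis of $W$. The maximum is positive, and the maximizers do not depend on the basis.

Let $F$ be $\nu$-orthonormal and $y\in Y$. Comparison with $(1-t)\nu+tN\mathbf 1_y$ gives
$$\det\big((1-t)I+tNF(y)F(y)^{\mathsf T}\big)\le1\qquad(0\le t\le1).$$
Differentiating at $t=0$ yields $|F(y)|^2\le1$. Since $\sum_y\nu(y)|F(y)|^2=N=\nu(Y)$, equality holds on the support. ∎

Next we select points from the determinantal distribution, also called volume sampling [DRVW]. Linear interpolation at these points can lose a factor $N$. The key step is to interpolate by *quadratic* functions of $F$.

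**Lemma 8.** Let $Z$ be a finite set, $\nu$ a measure on $Z$, and $F=(f_i):Z\to\mathbb R^N$. Suppose that
$$\sum_x\nu(x)F(x)F(x)^{\mathsf T}=I,\qquad |F|=1\text{ on }\operatorname{supp}\nu. \tag{7}$$
Let $Q$ be a nonnegative quadratic form on $\mathbb R^Z$. Then there are a set $S\subset\operatorname{supp}\nu$ with $|S|=N$ and functions $g_x\in\operatorname{span}\{f_if_j\}$, for $x\in S$, such that $g_x|_S=\mathbf 1_x$ and
$$\sum_{x\in S}Q(g_x)\le\sum_{i,j}Q(f_if_j).$$

*Proof.* Order $Z$. For $A\subset Z$, write $\nu^A=\prod_{x\in A}\nu(x)$, and let $F_A$ be the matrix with columns $F(x)$, $x\in A$. By (7) and the Cauchy–Binet formula,
$$p(S)=\nu^S(\det F_S)^2$$
is a probability distribution on the $N$-element subsets of $Z$.

For $|A|=N-1$, define $n_A\in\mathbb R^N$ by $\langle n_A,w\rangle=\det(F_A,w)$. Apply Cauchy–Binet to the columns $\sqrt{\nu(x)}F(x)$ together with one extra column $w$. This gives
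$$1+|w|^2=\det(I+ww^{\mathsf T})=1+\sum_{|A|=N-1}\nu^A\langle n_A,w\rangle^2.$$
Hence
$$\sum_{|A|=N-1}\nu^An_An_A^{\mathsf T}=I. \tag{8}$$

Suppose $p(S)>0$ and $x\in S$. With $A=S\setminus\{x\}$, define
$$g_{S,x}(y)=\frac{\langle F(x),F(y)\rangle\,\langle n_A,F(y)\rangle}{\langle n_A,F(x)\rangle}.$$
This function vanishes on $A$. It equals $1$ at $x$ because $|F(x)|=1$.

Since $p(S)=\nu(x)\nu^A\langle n_A,F(x)\rangle^2$, the denominator cancels on averaging:
$$\sum_{S:\,p(S)>0}p(S)\sum_{x\in S}Q(g_{S,x})\le\sum_{x\in Z}\ \sum_{|A|=N-1}\nu(x)\nu^A\,Q\Big(\sum_{i,j}f_i(x)(n_A)_j\,f_if_j\Big).$$
The inequality only adds nonnegative terms, namely those with $\langle n_A,F(x)\rangle=0$. Expand $Q$ bilinearly and use (7) and (8). The right side becomes $\sum_{i,j}Q(f_if_j)$. Some $S$ with $p(S)>0$ does at least as well as the average. ∎

We also need an elementary estimate. For unit vectors $u,w$ with $c=\langle u,w\rangle$,
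$$\sum_{i,j}(u_iu_j-w_iw_j)^2=2(1-c^2)\le4(1-c)=2|u-w|^2. \tag{9}$$

**Proof of the lower bound in Theorem 2.** Fix $\lambda>\Lambda_k$ and put $N=k+1$. Take $m$ and $W=\operatorname{span}\{1,\varphi_1,\dots,\varphi_k\}$ from Lemma 5. Restriction to $Y=\operatorname{supp}m$ is injective on $W$. Take $\nu$ from Lemma 7 and put $Z=\operatorname{supp}\nu$.

Choose a $\nu$-orthonormal basis $F=(f_0,\dots,f_k)$ of $W$ with $f_0=N^{-1/2}$. Then $\sum_{i\ge1}f_i^2\le k/N$ on $Y$. Since $\mathcal E(f_0)=0$, inequality (3) gives
$$\sum_{i=0}^k\mathcal E_Z(f_i|_Z)\le\sum_{i=1}^k\mathcal E(f_i)\le\lambda\int\sum_{i=1}^kf_i^2\,dm\le\frac{k}{k+1}\lambda.$$

Apply Lemma 8 with $Q=\mathcal E_Z$. The resulting set $S$ has $k+1$ points, and $d_S(x)\le\mathcal E_Z(g_x)$ for $x\in S$. As $|F|=1$ on $Z$, we may apply (9) to every edge in the representation (4) of $\mathcal E_Z$. Thus
$$T_k\le T(S)\le\sum_{i,j}\mathcal E_Z\big((f_if_j)|_Z\big)\le2\sum_i\mathcal E_Z(f_i|_Z)\le\frac{2k}{k+1}\lambda.$$
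Let $\lambda\downarrow\Lambda_k$. ∎

## 4. Proof of Theorem 3

For (a) and (b) we may assume that the diameter in question is finite. Fix $\lambda>\Lambda_k$, and take $m$ and $\Phi=(\varphi_1,\dots,\varphi_k)$ from Lemma 5. For each unit vector $e$, the function $\langle\Phi,e\rangle$ has energy at most $\lambda$. By (F2),
$$|\Phi(x)-\Phi(y)|^2\le\lambda\,r(x,y). \tag{10}$$

**(a)** Jung's theorem [J] states that a subset of $\mathbb R^k$ of diameter $\Delta$ lies in a closed ball of squared radius $k\Delta^2/(2k+2)$. Let $z$ be the centre of such a ball for $\Phi(\operatorname{supp}m)$. Since $\Phi$ has mean zero,
$$k=\int|\Phi|^2dm\le\int|\Phi-z|^2dm\le\frac{k}{2(k+1)}\lambda D_1.$$
Let $\lambda\downarrow\Lambda_k$.

**(b)** We use the spreading property of spectral embeddings, as in [LOT]. Put $N=k+1$ and $F=(1,\Phi)$. Then $\int\langle F,e\rangle^2dm=1$ for every unit vector $e$, and $\int|F|^2dm=N$.

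Fix $\theta\in(0,1)$ with $\theta^3N>j$, and let
$$Y'=\{y\in\operatorname{supp}m:|F(y)|^2\ge(1-\theta)N\}.$$
Then $\int_{Y'}|F|^2dm\ge\theta N$. Choose a maximal set $P\subset Y'$ whose distinct points satisfy
$$\langle F(x),F(y)\rangle\le\theta|F(x)||F(y)|.$$
By maximality, every $y\in Y'$ has some $x\in P$ with $\langle F(y),F(x)/|F(x)|\rangle\ge\theta|F(y)|$. Therefore
$$|P|=\sum_{x\in P}\int\Big\langle F,\frac{F(x)}{|F(x)|}\Big\rangle^2dm\ge\theta^2\int_{Y'}|F|^2dm\ge\theta^3N>j.$$
For distinct $x,y\in P$, inequality (10) gives
$$\lambda r(x,y)\ge|F(x)-F(y)|^2\ge(1-\theta)\big(|F(x)|^2+|F(y)|^2\big)\ge2(1-\theta)^2N.$$
So $\lambda D_j\ge2(1-\theta)^2N$. Let $\theta\downarrow(j/N)^{1/3}$ and $\lambda\downarrow\Lambda_k$.

**(c)** Let $0<\delta<D_n$, and choose a set $S$ of $n+1$ points at mutual distances at least $\delta$. By (6), $T(S)\le2n/\delta$. Apply Lemma 6 to a uniformly random $(k+1)$-element subset $A$ of $S$. Then
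$$\Lambda_k\le\mathbb EV=\Big(\frac{k+1}{n+1}+\frac{(k+1)k}{(n+1)n}\Big)T(S)\le\frac{2(k+1)(n+k)}{(n+1)\delta}.$$
Let $\delta\uparrow D_n$. ∎

## 5. Proof of Theorem 1

### The lower bound

Put $\sigma=\sum_{j=2}^k1/D_j$. We first show that
$$T_k\ge\frac2{D_1}+\frac32\sigma. \tag{11}$$
Since $T(\{x,y\})=2/r(x,y)$, we have $T_1=2/D_1$.

Now let $|S|=j+1\ge3$. Some distinct $x,y\in S$ satisfy $r(x,y)\le D_j$. Label them so that $d:=d_S(x)\ge d_S(y)$, and put $\beta=b_S(x,y)$. Testing the resistance with $\mathbf 1_x-\mathbf 1_y$ gives
$$\frac4{D_j}\le\mathcal E_S(\mathbf 1_x-\mathbf 1_y)=d_S(x)+d_S(y)+2\beta\le2(d+\beta).$$
By (5) and the inequality $d^2-3d\beta+4\beta^2\ge0$,
$$T(S)-T(S\setminus\{x\})\ge d+\frac{\beta^2}d\ge\frac34(d+\beta)\ge\frac3{2D_j}.$$
Hence $T_j\ge T_{j-1}+3/(2D_j)$, which proves (11).

For $k=1$ the lower bound in Theorem 1 is Theorem 3(a). For $k\ge2$, combine (11), Theorem 2 and Theorem 3(a):
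$$\frac4{D_1}+\frac\sigma2\le\frac{T_k}3+\frac{10}{3D_1}\le\frac{2k}{3(k+1)}\Lambda_k+\frac5{3(k+1)}\Lambda_k\le\Lambda_k.$$

### The upper bound

In view of (6), we need a set on which every spanning tree has a small sum of reciprocal edge lengths.

**Lemma 9.** Let $x_0,\dots,x_k$ be points of a metric space with $r(x_i,x_j)\ge\varepsilon_j>0$ whenever $i<j$. Every spanning tree $\tau$ on these points satisfies
$$\sum_{\{x,y\}\in\tau}\frac1{r(x,y)}\le\frac1{\varepsilon_1}+3\sum_{j=2}^k\frac1{\varepsilon_j}.$$

*Proof.* Root $\tau$ at $x_0$. We pay for the reciprocal length of each edge by charging an index. If a child $x_j$ has a larger index than its parent, charge $1/\varepsilon_j$ to $j$ for the edge between them.

For the remaining edges, fix a parent $x_p$. Let $i_1<\dots<i_s<p$ be the indices of its children of smaller index, and suppose $s\ge1$. Start with $x_{i_1}$ as the *current child*.

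For $a=2,\dots,s$, compare $x_{i_a}$ with the current child. Their distance is at least $\varepsilon_{i_a}$, so one of the two is at distance at least $\varepsilon_{i_a}/2$ from $x_p$. Pay for the edge from that child to $x_p$ by charging $2/\varepsilon_{i_a}$ to $i_a$. The other child becomes the current child. At the end one edge remains. Its length is at least $\varepsilon_p$, so we pay for it by charging $1/\varepsilon_p$ to $p$.

The index $0$ is never charged. Each $j\ge1$ is charged at most $2/\varepsilon_j$ as a child and at most $1/\varepsilon_j$ as a parent.

Finally, $x_1$ has no child of smaller index. If its parent is $x_0$, the index $1$ is charged $1/\varepsilon_1$. Otherwise $1$ is the first index in its parent's list and is not charged at all. ∎

Fix numbers $0<\delta_j<D_j$ for $1\le j\le k$. We choose points greedily, in the manner of farthest-point clustering [G]. Start with $x_0,x_1$ satisfying $r(x_0,x_1)\ge\delta_1$.

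Suppose $x_0,\dots,x_{j-1}$ have been chosen, where $2\le j\le k$. Take $j+1$ points at mutual distances at least $\delta_j$. Each of the $j$ open balls of radius $\delta_j/2$ about $x_0,\dots,x_{j-1}$ contains at most one of them. So one of them lies in none of these balls; call it $x_j$.

Lemma 9 applies to $S=\{x_0,\dots,x_k\}$ with $\varepsilon_1=\delta_1$ and $\varepsilon_j=\delta_j/2$ for $j\ge2$. By Theorem 2 and (6),
$$\Lambda_k\le2T(S)\le\frac4{\delta_1}+24\sum_{j=2}^k\frac1{\delta_j}.$$
Letting $\delta_j\uparrow D_j$ completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 4

Theorem 1 gives $\Sigma_k/2\le\Lambda_k\le24\Sigma_k$.

1. By the hypothesis and monotonicity, $D_{Mk}/D_k\to1$ for every positive integer $M$. Apply Theorem 3 with $j=\lceil k/M\rceil$ and $n=Mk$. Every limit point of $\Lambda_kD_k/(2k)$ then lies between $(1-M^{-1/3})^2$ and $1+1/M$. Let $M\to\infty$.

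2. If $D_\infty>0$, part 1 applies. The condition $D_\infty=0$ is equivalent to total boundedness, and it implies $\Sigma_k/k\to\infty$.

3. If $D_k\asymp k^{-\alpha}$, summation gives $\Sigma_k\asymp k^{1+\alpha}$. The converse follows from $\Sigma_k\le k/D_k\le\Sigma_{2k}$.

4. Sufficiency is immediate. Conversely, suppose $\inf_k\Sigma_k/a_k=0$. Choose $k_n$ and $m_n$ with $\lambda_{k_n}(m_n)\le4^{-n}a_{k_n}$, taking $m_n$ of full support in the graph case. Put $m=\sum_{n\ge1}2^{-n}m_n$. All functions in $\mathcal D$ are bounded, and $m\ge2^{-n}m_n$. So (3) gives $\lambda_{k_n}(m)\le2^{-n}a_{k_n}$ for every $n$. ∎

## 7. Dirichlet conditions

Fix $o\in X$. Define $\Lambda_k^o$ like $\Lambda_k$, but using in (3) the $k$-dimensional spaces of functions that vanish at $o$. This is the optimal $k$-th lowest Dirichlet eigenvalue.

**Theorem 10.** Under (F1)–(F3), we have $\ \tfrac12\Sigma_k\le\Lambda_k^o\le24\Sigma_k$.

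*Proof.* Every $(k+1)$-dimensional space has a $k$-dimensional subspace vanishing at $o$. So $\Lambda_k^o\le\Lambda_k\le24\Sigma_k$.

Let $\lambda>\Lambda_k^o$. As in the proof of Lemma 5, inequality (3) holds for some finitely supported $m$ and some $k$-dimensional space $W$ vanishing at $o$. Restriction to $\operatorname{supp}m$ is injective on $W$. Lemma 7 gives a measure $\nu$ and a basis $F=(f_i)$ with $\sum_i\mathcal E(f_i)\le\lambda$. Since $F(o)=0$, the point $o$ is not in $\operatorname{supp}\nu$.

Apply Lemma 8 with $Z=\operatorname{supp}\nu\cup\{o\}$ and $Q=\mathcal E_Z$. The functions $g_x$ vanish at $o$. The inequality between the two ends of (9) also holds when $u$ is a unit vector and $w=0$. We therefore obtain a $k$-element set $S$, not containing $o$, with
$$\sum_{x\in S}d_{S\cup\{o\}}(x)\le2\lambda.$$

List these conductances as $d_1\le\dots\le d_k$, with corresponding points $x_1,\dots,x_k$. Testing with $\mathbf 1_{x_i}$ shows that $r(x_i,y)\ge1/d_i$ for every other $y\in S\cup\{o\}$. Hence $o,x_1,\dots,x_j$ have mutual distances at least $1/d_j$. This means $1/D_j\le d_j$, and summing gives $\Sigma_k\le2\lambda$. ∎

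This covers both Dirichlet operators of [LSS].

* For $H^\Omega$, with $\Omega\subsetneq X$, start with the finite-energy functions supported in $\Omega$.
* For $H^{(D)}$ on a locally summable transient graph, start with the finitely supported functions.

In either case, adjoin a point $o$ at which these functions vanish. Then add the constants and set $\mathcal E(f+c)=\mathcal E(f)$. Properties (F1) and (F3) are immediate, and (F2) follows from connectedness or transience, respectively. Mass on the common zero set of the functions contributes nothing to (3), so allowing it does not change the infimum. Theorem 10 applies, with the $D_j$ computed in the resistance metric of this form.

## 8. Examples and sharpness

Edges have weight 1 unless stated otherwise.

**Example 1 (complete graphs and lattices).** On $K_n$, all nonzero resistances equal $2/n$. The trace on any $k+1$ vertices is a complete graph with weights $n/(k+1)$. The uniform measure on these vertices has $\lambda_k=n(k+1)$. By Theorem 3(a),
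$$\Lambda_k=\frac{2(k+1)}{D_1}=\frac4{D_1}+2\sum_{j=2}^k\frac1{D_j}.$$
So Theorem 3(a) is sharp for every $k$, and the constant $1/2$ in Theorem 1 cannot be raised above $2$.

More generally, parts (a) and (c) of Theorem 3 give $\Lambda_k=2(k+1)/D_1$ whenever $D_\infty=D_1$. On $\mathbb Z^d$ with $d\ge3$, we have $r(x,y)=2(g(0)-g(x-y))$, where $g$ is the Green function of the combinatorial Laplacian. Since $g$ is positive and vanishes at infinity, $\Lambda_k=(k+1)/g(0)$ for all $k$.

**Example 2 (stars).** Consider the star with $k\ge2$ leaves. Here $D_j=2$ for $j<k$, while $D_k=1$ and $T_k=2k$. For each $m$, the value $\lambda_k(m)$ is the top eigenvalue. The function equal to $1$ at the centre and $-1$ at the leaves has Rayleigh quotient $4k$. Hence
$$\Lambda_k=4k=2T_k=4k/D_k.$$
So the upper bound in Theorem 2 is sharp, as is Theorem 3(c) with $n=k$. If Theorem 1 holds with $C$ in place of $24$, then $4k\le2+Ck/2$ for all $k\ge2$. This forces $C\ge8$.

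**Example 3 (the sum is needed).** Take a star whose $k+1$ edges have resistances $1,2,\dots,k+1$. Then $D_j=2(k-j)+3$ for $j\le k$, and Theorem 1 gives
$$\Lambda_k\asymp\log(k+1).$$
A set $B$ of $j\le k$ vertices misses a leaf whose edge has resistance at least $k+1-j$. The indicator of that leaf shows that $c(B)\ge k+1-j$. So the right side of (2) is at most $1$, and so is $k/D_1$. In the other direction, the single-scale upper bound $4k/D_k$ is of order $k$.

**Example 4 ($k+1$ atoms need not be optimal).** For $k=1$, two-point measures give the exact infimum (1). The analogous statement fails for general $k$.

On $K_{n,n}$, take $k=2n-2$. The combinatorial Laplacian has eigenvalues $0$, $n$ (with multiplicity $2n-2$) and $2n$. So the uniform measure has $\lambda_k=2n^2$.

Now let $m$ have exactly $k+1$ atoms. A space $W$ satisfying (3) realizes every function on $\operatorname{supp}m$. In particular it contains a function equal to $1$ on one side of the support and $-1$ on the other. This function has norm $1$ and energy at least $4n(n-1)$. Thus $\lambda_k(m)\ge4n(n-1)$.

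Letting $n\to\infty$ and using Theorem 2, the worst-case loss from restricting to $k+1$ atoms lies between $2$ and $4$.

## References

[DRVW] A. Deshpande, L. Rademacher, S. Vempala, G. Wang, *Matrix approximation and projective clustering via volume sampling*, Theory Comput. 2 (2006), 225–247.

[G] T. Gonzalez, *Clustering to minimize the maximum intercluster distance*, Theoret. Comput. Sci. 38 (1985), 293–306.

[J] H. Jung, *Über die kleinste Kugel, die eine räumliche Figur einschliesst*, J. Reine Angew. Math. 123 (1901), 241–257.

[KW] J. Kiefer, J. Wolfowitz, *The equivalence of two extremum problems*, Canad. J. Math. 12 (1960), 363–366.

[Li] Y. Li, *A sharp higher-order Cheeger inequality*, arXiv:2609.35369.

[LO] R. Lyons, S. Oveis Gharan, *Sharp bounds on random walk eigenvalues via spectral embedding*, arXiv:1211.0589.

[LOT] J. R. Lee, S. Oveis Gharan, L. Trevisan, *Multiway spectral partitioning and higher-order Cheeger inequalities*, J. ACM 61 (2014), Article 37.

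[LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[LSS] D. Lenz, M. Schmidt, P. Stollmann, *Metric Poincaré type inequalities and lower bounds on the infimum of the spectrum for graphs*, arXiv:1801.09279.

[NN] K. Naderi, N. Nicolussi, *Optimal eigenvalues on a metric graph with densities*, J. London Math. Soc., doi:10.1112/jlms.70714; arXiv:2512.20508.

[NP] N. Nicolussi, M. Puđa, *Spectral estimates for Dirichlet-to-Neumann operators on the Royden boundary of infinite graphs*, arXiv:2612.02731.
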